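# The Euler system for GSp₄ over an imaginary quadratic field, by counting lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Groutides constructed an Euler system for the spin Galois representation of a cuspidal representation of $\mathrm{GSp}_4$, twisted by a Grössencharacter of an imaginary quadratic field. We give a short proof of his theorem, for the same classes. The norm relation comes from counting sublattices of index $\ell$ and $\ell^2$ in a plane, with no zeta integrals or multiplicity one theorems. We also replace the patching of modular curves by $p$-adic integration of a theta series.

## 1. Introduction

### 1.1. The theorem

Fix a prime $p$ and embeddings of $\overline{\mathbf Q}$ in $\mathbf C$ and $\mathbf C_p$. Let $K$ be an imaginary quadratic field. Let $\psi$ be a Grössencharacter of modulus $\mathfrak f$ and infinity type $(-1,0)$, so $\psi((x))=x$ for $x\equiv1 \bmod \mathfrak f$.

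For an ideal $\mathfrak n$, put $N_{\mathfrak n}=|\Delta_K|\,\mathrm N(\mathfrak{fn})$. Let $K(\mathfrak n)$ be the maximal $p$-extension of $K$ in the ray class field modulo $\mathfrak n$, and let $\Gamma_{\mathfrak n}$ be its Galois group. Frobenius elements and Artin symbols $\sigma_{\mathfrak a}\in\Gamma_{\mathfrak n}$ are arithmetic. The $p$-adic avatar of $\psi$ satisfies $\psi_p(\mathrm{Frob}_{\mathfrak q}^{-1})=\psi(\mathfrak q)$.

Let $\Pi$ be a cohomological cuspidal automorphic representation of $\mathrm{GSp}_4/\mathbf Q$ of general type, unramified outside $N_\Pi$. Let its weight be $(k_1,k_2)$, with $k_1\ge k_2\ge3$, and put $a=k_2-3$, $b=k_1-k_2$. Let $V_\Pi$ be its four-dimensional Galois representation over a sufficiently large finite extension $E/\mathbf Q_p$, with integers $\mathcal O$. Put
$$P_\ell(X)=\det(1-X\,\mathrm{Frob}_\ell^{-1}\mid V_\Pi),\qquad V=V_\Pi^*(2-k_2)(\psi_p^{-1}).$$

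Assume $p\nmid N_\Pi N_1$, and fix $c>0$ prime to $6pN_\Pi N_1$. Let $\mathscr A$ be the set of ideals of norm prime to $cpN_\Pi N_1$. Call $(\mathfrak n,\mathfrak l)\in\mathscr A^2$ *admissible* if $\mathfrak l$ is a prime above a split prime $\ell=\mathfrak l\bar{\mathfrak l}$ with $\ell\nmid\mathrm N\mathfrak n$. This is the condition abbreviated to $\ell\nmid\mathfrak n$ in [Gr, Theorem 1]; see [Gr, §§5.3, 5.5].

Section 3 defines classes $z_{\mathfrak n}\in H^1(K(\mathfrak n),V)$ for $\mathfrak n\in\mathscr A$. They depend on an auxiliary choice, which we call a *CM system*. The choice made in [Gr] gives the classes ${}_c\mathbf z_{\mathfrak n}^{\Pi,\psi}$ of that paper.

**Theorem A** ([Gr, Theorem 1]). *CM systems exist, and the following hold for each of them.*

(i) *For every admissible pair,*
$$\operatorname{cores}^{K(\mathfrak{nl})}_{K(\mathfrak n)}z_{\mathfrak{nl}}=Q_{\mathfrak l}(\sigma_{\mathfrak l}^{-1})\,z_{\mathfrak n},\qquad Q_{\mathfrak l}(X)=\det\big(1-X\,\mathrm{Frob}_{\mathfrak l}^{-1}\mid V_\Pi(\psi_p)(k_2-1)\big).$$

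(ii) *There is a Galois-stable lattice $T_\Pi^*\subset V_\Pi^*$ such that every $z_{\mathfrak n}$ comes from $H^1(K(\mathfrak n),T)$, where $T=T_\Pi^*(2-k_2)(\psi_p^{-1})$.*

**Corollary B** ([Gr, Theorem 2]). *Let $p$ be odd, let $T$ be any lattice as in* (ii)*, and suppose $z=\operatorname{cores}^{K(1)}_Kz_1$ is non-zero. Assume:*

- (H1) *$\Pi$ has level one and $k_1>k_2$.*
- (H2) *The reduction of $T$ is irreducible over $G_{K(1)}$.*
- (H3) *There are $\tau,\tau'\in G_{K(1)(\mu_{p^\infty})}$ with $T/(\tau-1)T\cong\mathcal O$ and $T^{\tau'=1}=0$.*

*Then, in the notation of* [Ru, §2.2]*, the strict Selmer group satisfies*
$$\operatorname{length}_{\mathcal O}\mathrm{Sel}_{\Sigma_p}(K,T^\vee(1))\le\operatorname{ind}_{\mathcal O}(z)+\mathfrak n_{V/T}+\mathfrak n^*_{V/T}<\infty.$$

### 1.2. Previous work

The only earlier proof I know is that of Groutides [Gr], who adapts the strategy of Lei–Loeffler–Zerbes [LLZ] to the classes of Hsu–Jin–Sakamoto [HJS]. His local argument uses:

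- Gejima's double coset decomposition, and a resulting freeness theorem for a Hecke module;
- the zeta integrals of Novodvorsky and Piatetski-Shapiro, and their comparison through Bessel models;
- a density argument in the Hecke algebra.

His global argument uses the patching theorem of [LLZ], a paper written for $p\ge5$. That theorem rests on Ihara's lemma and on Wiles's freeness theorem for the cohomology of modular curves.

The related norm relation for $\mathrm{GSp}_4$ over $\mathbf Q$ is due to Loeffler–Skinner–Zerbes [LSZ], who used Bessel models and multiplicity one. The shape of the test vector below is theirs. Shah [Sh] proved such a relation without zeta integrals, using a general recipe for decomposing parahoric double cosets. The fact that only two orbits of lattices contribute already appears there. Cai–Fan–Lai [CFL] treat norm relations as identities between functions, a viewpoint we adopt, and study them by the relative Satake transform.

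### 1.3. What is new

The statements are Groutides's, and the contribution here is the proof.

1. The local argument is replaced by an elementary count (Proposition 1) and a short lemma on lattices (Lemma 2). These give the exact Euler factor for Groutides's own test vector, directly over the group ring.
2. Patching is replaced by an explicit construction from Fontaine's integration pairing (Proposition 3). It works equally well for $p=2,3$.

The recent preprint [TC] also builds Euler systems from classes attached to theta series. I have not compared the constructions, and claim no priority for Proposition 3.

We quote the standard facts needed to define the classes, and use no result proved in [Gr]. The deduction of Corollary B follows [Gr] and is included for completeness.

## 2. The local identity

Fix a prime $\ell$. Let $W=\mathbf Q_\ell^4$ be the space of row vectors, written as the orthogonal sum of two symplectic planes:
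$$W_1=\mathbf Q_\ell e_1+\mathbf Q_\ell e_4,\qquad W_2=\mathbf Q_\ell e_2+\mathbf Q_\ell e_3,\qquad\langle e_1,e_4\rangle=\langle e_2,e_3\rangle=1.$$
Write $v=v_1+v_2$ accordingly. A matrix $g$ acts on the left by $v\mapsto vg^{-1}$, so $(g\phi)(v)=\phi(vg)$.

The subgroup of $\mathrm{GSp}_4$ preserving both planes is $H=\mathrm{GL}_2\times_{\mathrm{GL}_1}\mathrm{GL}_2$. In this section $H$ means $H(\mathbf Q_\ell)$. Haar measures give volume one to $H(\mathbf Z_\ell)$ and to the standard lattices.

Identify $\mathcal L=\mathrm{GSp}_4(\mathbf Q_\ell)/\mathrm{GSp}_4(\mathbf Z_\ell)$ with the set of lattices that are self-dual for some multiple of the form, by $g\mapsto\mathbf Z_\ell^4g^{-1}$. The double cosets of $\mathrm{diag}(\ell,\ell,1,1)$, $\mathrm{diag}(\ell^2,\ell,\ell,1)$ and the scalar $\ell$ give operators $\mathsf T,\mathsf R,\mathsf S$ on $\mathbf Q[\mathcal L]$. Explicitly, $\mathsf S\Lambda=\ell^{-1}\Lambda$. The operators $\mathsf T$ and $\mathsf R$ sum over the members of $\mathcal L$ containing $\Lambda$ with quotient $(\mathbf Z/\ell)^2$ and $\mathbf Z/\ell^2\times(\mathbf Z/\ell)^2$ respectively. The spin Hecke polynomial is
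$$\mathcal P(X)=1-\mathsf TX+\ell\big(\mathsf R+(\ell^2+1)\mathsf S\big)X^2-\ell^3\mathsf{TS}X^3+\ell^6\mathsf S^2X^4.$$

Put $\kappa=\ell^2(\ell^2-1)^2$ and $\eta=1+\ell^{-1}(E_{13}+E_{24})$, where the $E_{ij}$ are matrix units. Set
$$\Lambda_0=\mathbf Z_\ell^4,\qquad\Lambda_1=\Lambda_0\eta^{-1}=\operatorname{span}(e_1-\ell^{-1}e_3,\ e_2-\ell^{-1}e_4,\ e_3,\ e_4).$$
On $W_1$ and $W_2$ respectively, define
$$\phi_1=1_{\ell^2\mathbf Z_\ell\times(1+\ell^2\mathbf Z_\ell)},\qquad\phi_2=1_{\ell^2\mathbf Z_\ell\times\mathbf Z_\ell^\times}.$$

**Proposition 1.** *Let $\mathcal S$ be an $H$-stable space of $\mathbf Q$-valued Schwartz functions on $W$ containing $1_{\Lambda_0}$ and $\phi_1\otimes\phi_2$. Every $H$-invariant linear map $Z$ from $\mathcal S\otimes\mathbf Q[\mathcal L]$ to a $\mathbf Q$-vector space satisfies*
$$\kappa\,Z(\phi_1\otimes\phi_2,\ \Lambda_0-\Lambda_1)=Z\big(1_{\Lambda_0},\ \mathcal P(\ell^{-1})\Lambda_0\big).$$

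*Proof.* We average both arguments of $Z$ over $H$ and show that the averages agree.

**Step 1: depth.** Let $\Lambda\in\mathcal L$, and scale the form so that $\Lambda$ is self-dual. Put $L_i=\Lambda\cap W_i$ and $\Lambda^\flat=L_1\oplus L_2$. Since $L_i$ is a direct summand of $\Lambda$, the projection of $\Lambda$ to $W_i$ is the dual lattice $L_i^\vee$. In a symplectic plane, the dual of a lattice is a scalar multiple of it. Hence
$$\Lambda/\Lambda^\flat\cong L_i^\vee/L_i\cong(\mathbf Z/\ell^d)^2\qquad(i=1,2)$$
for some $d\ge0$, the *depth* of $\Lambda$. The lattices of depth zero are the sums $M_1\oplus M_2$ of lattices $M_i\subset W_i$ of equal volume. Put
$$\Lambda^\circ=\{v\in\Lambda^\flat:\ v_1,v_2\text{ have independent images }\bar v_1,\bar v_2\text{ in }\Lambda/\ell\Lambda\}.$$
If $d=1$, both $L_i/\ell L_i$ map isomorphically onto the plane $\bar L=\Lambda^\flat/\ell\Lambda$.

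*For $d=0$ and for $d=1$, the group $H$ is transitive on pairs $(\Lambda,v)$ with $\Lambda$ of depth $d$ and $v\in\Lambda^\circ$.* Indeed, $H$ is transitive on *frames*, meaning pairs of bases $(v_i,w_i)$ of the $W_i$ with $\langle v_1,w_1\rangle=\langle v_2,w_2\rangle$. If $d=0$, extend $v_1,v_2$ to a frame spanning $\Lambda$. If $d=1$, choose $w_i\in L_i$ with $\bar w_1=\bar v_2$ and $\bar w_2=\bar v_1$. Then
$$\Lambda=\operatorname{span}\big(v_1,\ v_2,\ \ell^{-1}(w_1-v_2),\ \ell^{-1}(w_2-v_1)\big).$$
Both $\langle v_i,w_i\rangle$ have valuation one. Pairing the last two generators shows that they agree modulo $\ell^2$. Rescaling $w_2$ by an element of $1+\ell\mathbf Z_\ell$ therefore gives a frame, and the displayed formula still recovers $\Lambda$ from it.

**Step 2: averaging.** Define a linear map $\mathrm{Av}$ from $\mathcal S\otimes\mathbf Q[\mathcal L]$ to $H$-equivariant functions $\mathcal L\to\mathcal S$ by
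$$\mathrm{Av}(\phi\otimes\Lambda)(\Lambda')=\int_{\{h\in H:\ h\Lambda=\Lambda'\}}h\phi\,dh.$$
Then $\mathrm{Av}(\xi)=0$ implies $Z(\xi)=0$. To see this, note that both maps are $H$-invariant, so we may assume $\xi$ involves at most one lattice from each orbit. For each term $\phi\otimes\Lambda$ of $\xi$, the average of $\phi$ over the compact stabiliser $H_\Lambda$ then vanishes. This is a finite average, so $Z(\phi,\Lambda)=0$.

Regard a function on $\mathcal L$ as a formal sum of lattices. Then $\mathrm{Av}$ commutes with $\mathsf T,\mathsf R,\mathsf S$, which act on functions by summing over *sub*lattices of the relevant type.

**Step 3: the right side.** The function $F=\mathrm{Av}(1_{\Lambda_0}\otimes\Lambda_0)$ takes the value $1_\Lambda$ at each $\Lambda$ of depth zero, and vanishes elsewhere. Put
$$D=\ell\,\mathcal P(\ell^{-1})=\ell-\mathsf T(1+\ell\mathsf S)+\mathsf R+(\ell^2+1)\mathsf S+\ell^3\mathsf S^2.$$
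We claim that
$$DF(\Lambda)=\begin{cases}(\ell-1)1_{\Lambda^\circ}&d=0,\\ -1_{\Lambda^\circ}&d=1,\\ 0&d\ge2.\end{cases}\tag{1}$$
Every depth zero sublattice $\Lambda'$ of $\Lambda$ lies in $\Lambda^\flat$, and scaling preserves depth.

*Case $d\ge2$.* Here $\Lambda/\Lambda'$ surjects onto $(\mathbf Z/\ell^2)^2$, so it has neither type $\mathsf T$ nor type $\mathsf R$. Every term of $DF(\Lambda)$ vanishes.

*Case $d=1$.* Only $\mathsf T$, $\mathsf{TS}$ and $\mathsf R$ contribute. We have $\mathsf TF(\Lambda)=1_{\Lambda^\flat}$ and $\mathsf{TS}F(\Lambda)=1_{\ell\Lambda^\flat}$.

A depth zero sublattice $\Lambda'$ of index $\ell^4$ is $M_1\oplus M_2$ with $[L_i:M_i]=\ell$, so it corresponds to a pair of lines in $\bar L$. It has type $\mathsf R$ exactly when $\Lambda/(\Lambda'+\ell\Lambda)$ has dimension three, that is, when the two lines coincide. Thus for $v\in\Lambda^\flat$, the value $\mathsf RF(\Lambda)(v)$ is the number of lines in $\bar L$ containing both $\bar v_1$ and $\bar v_2$.

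According as $\bar v_1,\bar v_2$ span a space of dimension $2$, $1$ or $0$, the value $DF(\Lambda)(v)$ is therefore
$$-1,\qquad-1+1=0,\qquad-1-\ell+(\ell+1)=0.$$

*Case $d=0$.* Write $x^iy^j$ for the characteristic function of $\ell^iL_1\oplus\ell^jL_2$. A primitive vector of $L_1$ lies in one sublattice of index $\ell$, and any other vector of $L_1$ lies in all $\ell+1$. So the characteristic functions of these sublattices sum to $1+\ell x$.

A vector of $L_1$ of valuation $0$, $1$ or $\ge2$ lies in $1$, $\ell$ or $\ell^2+\ell$ sublattices with quotient $\mathbf Z/\ell^2$. So their characteristic functions sum to $C(x)=1+(\ell-1)x+\ell^2x^2$. Hence
$$\mathsf TF(\Lambda)=(1+\ell x)(1+\ell y),\qquad\mathsf RF(\Lambda)=yC(x)+xC(y),$$
and $\mathsf S$ multiplies by $xy$. Expanding gives
$$\begin{aligned}DF(\Lambda)&=\ell-(1+\ell x)(1+\ell y)(1+\ell xy)+yC(x)+xC(y)+(\ell^2+1)xy+\ell^3x^2y^2\\&=(\ell-1)(1-x)(1-y).\end{aligned}$$
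This proves (1).

**Step 4: the left side.** Let $\phi=\phi_1\otimes\phi_2$. For $d=0,1$, the lattice $\Lambda_d$ has depth $d$ and $\phi$ is supported in $\Lambda_d^\circ$. By Step 1, $\mathrm{Av}(\phi\otimes\Lambda_d)$ equals $c_d1_{\Lambda^\circ}$ on lattices of depth $d$ and vanishes elsewhere. Integrating over $W$ gives
$$c_d\operatorname{vol}(\Lambda_d^\circ)=\operatorname{vol}(H_{\Lambda_d})\int_W\phi,\qquad\int_W\phi=\ell^{-7}(\ell-1).$$

For $d=0$ we have $\operatorname{vol}(H_{\Lambda_0})=1$ and $\operatorname{vol}(\Lambda_0^\circ)=\ell^{-4}(\ell^2-1)^2$. So $\ell\kappa c_0=\ell-1$.

For $d=1$, the stabiliser of $\Lambda_1^\flat$ is conjugate to $H(\mathbf Z_\ell)$. An element $(h_1,h_2)$ of it fixes $\Lambda_1$ exactly when $h_1$ and $h_2$ induce the same automorphism of $\bar L$. Hence
$$\operatorname{vol}(H_{\Lambda_1})=|\mathrm{SL}_2(\mathbf F_\ell)|^{-1},\qquad\operatorname{vol}(\Lambda_1^\circ)=\ell^{-6}|\mathrm{GL}_2(\mathbf F_\ell)|.$$
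Since $\kappa=|\mathrm{SL}_2(\mathbf F_\ell)|^2$, we get $\ell\kappa c_1=1$.

Comparing with (1) gives $\ell\kappa\,\mathrm{Av}(\phi\otimes(\Lambda_0-\Lambda_1))=DF$. Step 2 finishes the proof. ∎

The next lemma lets us apply Proposition 1 to Hecke eigenfunctions for $\mathrm{GL}_2$.

**Lemma 2.** *Let $f$ be a function from lattices in $\mathbf Q_\ell^2$ to a $\mathbf Q$-vector space, such that for every $M$*
$$\sum_{M'\subset M,\ [M:M']=\ell}f(M')=f(M)+\ell f(\ell M).\tag{2}$$
*Then $1_M\mapsto f(M)$ extends linearly to the span of the functions $1_M$.*

*Proof.* The function $M\mapsto1_M$ also satisfies (2). Suppose $\sum c_M1_M=0$, and choose a lattice $N$ contained in every $M$ that occurs. If $M/N$ is not cyclic, then $N\subset\ell M$, and (2) replaces $M$ by smaller lattices containing $N$. This changes neither $\sum c_M1_M$ nor $\sum c_Mf(M)$. So we may assume every $M/N$ is cyclic. Characteristic functions of distinct finite cyclic subgroups are linearly independent, as one sees by evaluating at a generator of a maximal one. Hence all $c_M$ are now zero. ∎

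## 3. The classes

### 3.1. Pushforwards of Eisenstein classes

Embed $H$ in $G=\mathrm{GSp}_4\times\mathrm{GL}_2$ by $h\mapsto(h,h_2)$. Fix a level $U_0\subset\mathrm{GSp}_4(\widehat{\mathbf Z})$, maximal outside $pN_\Pi$, with $\Pi_f^{U_0}\ne0$. After shrinking it at $p$ we may assume it is neat. Let $Y$ be the corresponding Siegel threefold. Let $\mathscr V$ be the $E$-sheaf attached to the dual of the representation of highest weight $(a+b,a)$. For $N\ge5$ put
$$U=U_0\times U_1(N),\qquad\mathbb H(N)=H^5_{\text{ét}}\big(Y\times Y_1(N),\mathscr V(3-a)\big).$$
As in [HJS], all Hecke actions on $\mathscr V(3-a)$ are twisted by $\|\mu\|^{-a}$, where $\mu$ is the multiplier of $\mathrm{GSp}_4$.

Let $\phi$ be a Schwartz function on $\mathbf A_f^2$, with $\phi(0)=0$ if $b=0$. It has a $c$-smoothed Eisenstein class ${}_c\mathrm{Eis}^b_\phi$ on the modular curve. For $g\in G(\mathbf A_f)$, choose a small open compact $J\subset H(\mathbf A_f)\cap gUg^{-1}$ fixing $\phi$. Let $\iota_g:Y_H(J)\to Y\times Y_1(N)$ be the natural map translated by $g$. The symbol map of [HJS, §5], modelled on [LSZ, §8], is
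$$\Xi_N(\phi\otimes g)=\operatorname{vol}(J)\,\iota_{g*}\big({}_c\mathrm{Eis}^b_\phi\big)\in\mathbb H(N).$$
Here the Eisenstein class is pulled back through the first factor of $H$, and the pushforward includes the branching map on coefficients. We use three standard properties. The first two express functoriality.

**(S1)** $\Xi_N(\phi\otimes g)$ is linear in $\phi$, depends on $g$ only through $gU$, and equals $\Xi_N(h\phi\otimes hg)$ for $h\in H(\mathbf A_f)$.

**(S2)** The Hecke operator $[Ux^{-1}U]$ replaces $g$ by $\sum_{yU\subset UxU}gy$. For $\ell\nmid N$, let $\mathrm{pr}_1,\mathrm{pr}_2:Y_1(N\ell)\to Y_1(N)$ be the maps $\tau\mapsto\tau$ and $\tau\mapsto\ell\tau$. Then
$$\mathrm{pr}_{1*}\Xi_{N\ell}(\phi\otimes g)=\Xi_N(\phi\otimes g),\qquad\mathrm{pr}_{2*}\Xi_{N\ell}(\phi\otimes g)=\Xi_N\big(\phi\otimes g\,(1,\mathrm{diag}(\ell^{-1},1)_\ell)\big).$$

**(S3)** [LSZ, Propositions 7.1.2 and 7.2.4] Suppose $\phi$ is integer-valued, is supported in $\mathbf Z_p^2$ at $p$, and is $1_{\mathbf Z_q^2}$ at each $q\mid c$. Then ${}_c\mathrm{Eis}^b_\phi$ comes from cohomology with integral coefficients at every sufficiently small level in $\mathrm{GL}_2(\widehat{\mathbf Z})$ that fixes $\phi$.

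Let $\Sigma$ be the set of primes dividing $pN_\Pi N_1$. Fix any finite $E$-linear combination $\delta_\Sigma$ of data $\phi_\Sigma\otimes g_\Sigma$ at $\Sigma$, with $\phi_\Sigma(0)=0$ if $b=0$. For $\mathfrak n\in\mathscr A$, let $\delta_{\mathfrak n}$ be the tensor product of $\delta_\Sigma$ with the following data at the primes $\ell\notin\Sigma$:
$$\begin{cases}1_{\mathbf Z_\ell^2}\otimes1&\ell\nmid\mathrm N\mathfrak n,\\ \kappa\,\phi_1\otimes\big((1,w)-(\eta,w)\big)&\ell\mid\mathrm N\mathfrak n,\end{cases}\qquad w=\begin{pmatrix}0&-1\\ \ell^2&0\end{pmatrix}.$$
These are the data of [Gr, §§4.2, 5.3], with the constants multiplied out.

### 3.2. Projection to Π

Let $\mathcal H$ be the spherical Hecke algebra of $\mathrm{GSp}_4$ over $\mathcal O$, away from $pN_\Pi$. Let $\mathcal P'_\ell(X)\in\mathcal H[X]$ be the spin polynomial with its double cosets inverted. We use the following description of the cohomology of $Y$ ([We]; see [LSZ, §10] and [LZ, §3]).

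There is an eigensystem $\Theta:\mathcal H\to E$ attached to $\Pi$, with
$$\Theta(\mathcal P_\ell'(X))=P_\ell(\ell^{-a}X),\tag{3}$$
where $\ell^{-a}$ comes from the twist by $\|\mu\|^{-a}$. It does not occur in $H^i(Y_{\overline{\mathbf Q}},\mathscr V(3-a))$ for $i=4,5$. A non-zero vector of $\Pi_f^{U_0}$ gives a Galois-equivariant surjection
$$\Phi:H^3(Y_{\overline{\mathbf Q}},\mathscr V(3-a))\to V_\Pi^*(-a),\qquad\Phi\circ t=\Theta(t)\Phi\quad(t\in\mathcal H).$$

Fix $t\in\mathcal H$ with $\Theta(t)\neq0$ that kills the integral cohomology of $Y_{\overline{\mathbf Q}}$ in degrees $4$ and $5$. Put $\mathcal T(N)=H^1(Y_1(N)_{\overline{\mathbf Q}},\mathbf Z_p(1))$. The geometric cohomology of $Y_1(N)$ is free and lies in degrees $0$ and $1$. By the Künneth formula, $t$ therefore kills the geometric $H^5$ of $Y\times Y_1(N)$, even integrally.

Apply $t$, then the Hochschild–Serre map, the Künneth projection and $\Theta(t)^{-1}\Phi$. This gives the Abel–Jacobi map
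$$\mathrm{AJ}:\mathbb H(N)\to H^1\big(\mathbf Q,\ V_\Pi^*(-a-1)\otimes\mathcal T(N)\big).$$
It is independent of $t$, and $\mathcal H$ acts through $\Theta$. It commutes with the Hecke operators of $\mathrm{GL}_2$ and with the $\mathrm{pr}_{i*}$. Its only denominator is $\Theta(t)$, which is independent of $N$.

### 3.3. CM systems

Define $\Psi_{\mathfrak n}:G_K\to\mathcal O[\Gamma_{\mathfrak n}]^\times$ by $\Psi_{\mathfrak n}(\sigma)=\psi_p(\sigma)^{-1}\bar\sigma^{-1}$, where $\bar\sigma$ is the image of $\sigma$ in $\Gamma_{\mathfrak n}$. For an admissible pair $(\mathfrak n,\mathfrak l)$, put
$$\alpha=\psi(\mathfrak l)\sigma_{\mathfrak l}^{-1},\qquad\beta=\psi(\bar{\mathfrak l})\sigma_{\bar{\mathfrak l}}^{-1},\qquad\gamma=\alpha/\ell.$$
These are units of $\mathcal O[\Gamma_{\mathfrak n}]$. Let $T'_\ell$ and $S'_\ell$ be the double cosets of $\mathrm{diag}(\ell^{-1},1)$ and of the scalar $\ell^{-1}$. They are the transposes of the classical operators $T_\ell$ and $\langle\ell\rangle$.

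A *CM system* is a family of $\mathbf Z_p$-linear maps $\nu_{\mathfrak n}:\mathcal T(N_{\mathfrak n})\to\mathcal O[\Gamma_{\mathfrak n}]$, for $\mathfrak n\in\mathscr A$, with the following properties.

**(C1)** $\nu_{\mathfrak n}\circ\sigma=\Psi_{\mathfrak n}(\sigma)\nu_{\mathfrak n}$ for $\sigma\in G_K$.

**(C2)** For admissible $(\mathfrak n,\mathfrak l)$, we have $\nu_{\mathfrak n}\circ T_\ell'=(\alpha+\beta)\nu_{\mathfrak n}$ and $\nu_{\mathfrak n}\circ S_\ell'=\gamma\beta\,\nu_{\mathfrak n}$.

**(C3)** For admissible $(\mathfrak n,\mathfrak l)$, the projection of $\nu_{\mathfrak{nl}}$ to $\mathcal O[\Gamma_{\mathfrak n}]$ is $\beta^{-2}(\nu_{\mathfrak n}\circ\mathrm{pr}_{1*}-\gamma\,\nu_{\mathfrak n}\circ\mathrm{pr}_{2*})$.

**(C4)** The augmentation of $\nu_1$ is non-zero and factors through the Hecke eigenquotient of $\mathcal T(N_1)\otimes E$ attached to $g_\psi=\sum_{(\mathfrak a,\mathfrak f)=1}\psi(\mathfrak a)q^{\mathrm N\mathfrak a}$.

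Given a CM system, restrict to $G_K$ and define
$$z_{\mathfrak n}=\nu_{\mathfrak n}\,\mathrm{AJ}\,\Xi_{N_{\mathfrak n}}(\delta_{\mathfrak n})\in H^1\big(K,V\otimes E[\Gamma_{\mathfrak n}]\big)=H^1(K(\mathfrak n),V).$$
Here $\sigma\in G_K$ acts on the group ring by $\bar\sigma^{-1}$, and the equality is Shapiro's lemma. It is $\Gamma_{\mathfrak n}$-equivariant and turns projection of group rings into corestriction.

The isomorphisms chosen in [Gr, §5.5] at modulus $\mathfrak{nf}$, followed by the projection from $\mathrm{Ind}_{K(\mathfrak{nf})}^{\mathbf Q}$ to $\mathrm{Ind}_{K(\mathfrak n)}^{K}$, form a CM system. Its classes are the ${}_c\mathbf z^{\Pi,\psi}_{\mathfrak n}$. The eigenquotient in (C4) is $\mathrm{Ind}_K^{\mathbf Q}\psi_p^{-1}$, so by (C1) all CM systems give the same bottom class $z$ up to $E^\times$.

## 4. Norm relation and integrality

**Proof of Theorem A(i).** Fix an admissible pair. Keep the data $\delta_{\mathfrak n}$ away from $\ell$, and put an arbitrary $\phi\otimes(g_1,g_2)$ at $\ell$. Applying $\nu_{\mathfrak n}\,\mathrm{AJ}\,\Xi_{N_{\mathfrak n}}$ gives a class
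$$\zeta(\phi,\Lambda,M)\in H^1(K(\mathfrak n),V),\qquad\Lambda=\mathbf Z_\ell^4g_1^{-1}\in\mathcal L,\quad M=\mathbf Z_\ell^2g_2^{-1}\subset W_2.$$
We regard $\phi$ as a function on $W_1$. By (S1), $\zeta$ is $H(\mathbf Q_\ell)$-invariant. Put $n(\Lambda)=v_\ell(\mu(g_1))$ and $n(M)=v_\ell(\det g_2)$.

For fixed $\phi$ and $\Lambda$, let $f(M)=\gamma^{n(\Lambda)-n(M)}\zeta(\phi,\Lambda,M)$. By (S2) and (C2),
$$f(M)=\frac\beta\gamma f(\ell M),\qquad\sum_{M'\subset M,\ [M:M']=\ell}f(M')=\frac{\alpha+\beta}{\gamma}f(\ell M)=\ell f(\ell M)+f(M).$$
By Lemma 2, the formula
$$Z(\phi\otimes1_M,\Lambda)=\gamma^{n(\Lambda)-n(M)}\zeta(\phi,\Lambda,M)$$
defines a linear map on $\mathcal S\otimes\mathbf Q[\mathcal L]$, where $\mathcal S$ is the span of the functions $\phi\otimes1_M$. It is $H(\mathbf Q_\ell)$-invariant because $\mu(h)=\det h_2$. We now evaluate the two sides of Proposition 1.

Let $M_j=\mathbf Z_\ell\times\ell^{-j}\mathbf Z_\ell$. The matrices $w$ and $w\,\mathrm{diag}(\ell^{-1},1)$ correspond to $M_2$ and $M_1$, and $\phi_2=1_{\ell^2M_2}-1_{\ell^2M_1}$. We have $f(\ell^2M_j)=(\gamma/\beta)^2f(M_j)$, $n(M_j)=j$ and $n(\Lambda_0)=n(\Lambda_1)=0$. So the left side is
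$$\kappa\beta^{-2}\Big(\zeta(\phi_1,\Lambda_0-\Lambda_1,M_2)-\gamma\,\zeta(\phi_1,\Lambda_0-\Lambda_1,M_1)\Big).$$
By (S2) and (C3), this is the corestriction of $z_{\mathfrak{nl}}$.

The coefficient of $X^j$ in $\mathcal P(X)$ raises $n(\Lambda)$ by $j$. By (S2) and (3), the right side is therefore
$$\zeta\big(1_{\mathbf Z_\ell^2},\ \mathcal P(\gamma/\ell)\Lambda_0,\ M_0\big)=P_\ell\big(\ell^{-a-2}\psi(\mathfrak l)\sigma_{\mathfrak l}^{-1}\big)z_{\mathfrak n}=Q_{\mathfrak l}(\sigma_{\mathfrak l}^{-1})z_{\mathfrak n},$$
since $a+2=k_2-1$. ∎

**Proof of Theorem A(ii).** It suffices to treat one term $\phi_\Sigma\otimes g_\Sigma$ of $\delta_\Sigma$. After scaling, and translating by a central element at $p$ using (S1), we may assume that (S3) applies. In the definition of $\Xi$, take $J_\Sigma$ sufficiently small and independent of $\mathfrak n$. Take $J_\ell=H(\mathbf Z_\ell)$ at the primes outside $\Sigma$ not dividing $\mathrm N\mathfrak n$.

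Now let $\ell\mid\mathrm N\mathfrak n$. For $u\in\mathbf Z_\ell^\times$, the element $(\mathrm{diag}(u,1),\mathrm{diag}(1,u))\in H$ fixes $\phi_1$. Its image $\mathrm{diag}(u,1,u,1)$ commutes with $\eta$. Also $w^{-1}\mathrm{diag}(1,u)w=\mathrm{diag}(u,1)$ lies in $U_1(N_{\mathfrak n})$.

So we can take $J_\ell$ to be generated by these elements and a deep principal congruence subgroup. Since $|H(\mathbf F_\ell)|=(\ell-1)\kappa$, the number $\kappa\operatorname{vol}(J_\ell)$ is a power of $\ell$, hence a $p$-adic unit.

Pushforward and translation away from $p$ preserve integral cohomology. The remaining denominators come from $\operatorname{vol}(J_\Sigma)$, the branching map, the action of $g_p$ on the coefficients, and $\Theta(t)$. None depends on $\mathfrak n$, and the maps $\nu_{\mathfrak n}$ are integral. We may therefore take $T_\Pi^*$ to be the image of the integral $H^3$ under $\Phi$, multiplied by one fixed scalar clearing these denominators. ∎

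## 5. CM systems from theta series

**Proposition 3.** *A CM system exists.*

We use Fontaine's pairing [Fo, Théorèmes 1 and 2]. Let $\Omega=\Omega_{\overline{\mathbf Z}_p/\mathbf Z_p}$. Its Tate module $T_p\Omega$ is a free $\mathcal O_{\mathbf C_p}$-submodule of rank one in $\mathbf C_p(1)$. For an abelian scheme $A/\mathbf Z_p$, an element $x=(x_m)\in T_pA$ and an invariant differential $\omega$, put
$$\int_x\omega=(x_m^*\omega)_m\in T_p\Omega.$$
This pairing is bilinear, Galois-equivariant and functorial in $A$. Its $\mathbf C_p$-linear extension is the Hodge–Tate injection
$$H^0(A,\Omega^1)\otimes\mathbf C_p\hookrightarrow\mathrm{Hom}(T_pA,\mathbf C_p(1)).$$
What matters here is that $T_p\Omega$ does not depend on $A$. Fix a basis, identifying it as a module with $\mathcal O_{\mathbf C_p}$.

*Proof.* Consider the theta series
$$\theta_{\mathfrak n}(q)=\sum_{(\mathfrak a,\mathfrak{fn})=1}\psi(\mathfrak a)\,\sigma_{\mathfrak a}^{-1}q^{\mathrm N\mathfrak a}.$$
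For each character $\chi$ of $\Gamma_{\mathfrak n}$, the series $\chi(\theta_{\mathfrak n})$ is a normalised eigenform in $S_2(\Gamma_1(N_{\mathfrak n}))$ [Mi, Theorem 4.8.2]. So each group ring coordinate of $\theta_{\mathfrak n}$ is a cusp form whose coefficients are algebraic integers. Since $p\nmid N_{\mathfrak n}$, the $q$-expansion principle makes it a $p$-integral differential on the Jacobian $A_{\mathfrak n}$ of $X_1(N_{\mathfrak n})$, which has good reduction. Define
$$\lambda_{\mathfrak n}:T_pA_{\mathfrak n}\to\mathcal O_{\mathbf C_p}[\Gamma_{\mathfrak n}],\qquad\lambda_{\mathfrak n}(x)=\int_x\theta_{\mathfrak n}\frac{dq}q.$$

*Hecke action and change of level.* The identities (C2) hold for $\lambda_{\mathfrak n}$ by functoriality. For an admissible pair, removing the ideals divisible by $\mathfrak l$ shows that $\theta_{\mathfrak{nl}}$ projects to $\theta_{\mathfrak n}(q)-\alpha\theta_{\mathfrak n}(q^\ell)$. Since $\mathrm{pr}_2^*(dq/q)=\ell\,dq/q$, the map $\lambda_{\mathfrak{nl}}$ projects to $\lambda_{\mathfrak n}\circ\mathrm{pr}_{1*}-\gamma\,\lambda_{\mathfrak n}\circ\mathrm{pr}_{2*}$. The augmentation of $\lambda_1$ is integration of $g_\psi$, so it is a non-zero eigenfunctional.

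*Galois action.* It suffices to check (C1) for each $\chi\circ\lambda_{\mathfrak n}$. Let $E'/E$ be a finite extension in $\mathbf C_p$ over which $\chi$ and the differential $\chi(\theta_{\mathfrak n})\,dq/q$ are defined. Integration factors through the corresponding eigenquotient of $T_pA_{\mathfrak n}\otimes E'$, and is a $G_{E'}$-equivariant map from it to $\mathbf C_p(1)$.

By Eichler–Shimura, this quotient is $\mathrm{Ind}_K^{\mathbf Q}\xi$, where $\xi=\chi\circ\Psi_{\mathfrak n}$. Its restriction to $G_K$ is $\xi\oplus\xi'$, with $\xi'(\mathrm{Frob}_{\mathfrak q})=\xi(\mathrm{Frob}_{\bar{\mathfrak q}})$. The two infinity types are $x\mapsto x$ and $x\mapsto\bar x$, so as $G_{E'}$-modules [Se, Chapter III]
$$\mathbf C_p\otimes_{E'}\xi\cong\mathbf C_p(1),\qquad\mathbf C_p\otimes_{E'}\xi'\cong\mathbf C_p.$$
Since $\mathbf C_p(1)^{G_{E'}}=0$ [Ta, §3.3], integration kills $\xi'$. It therefore factors through $\xi$, which is (C1).

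*Passage to the open curve.* By the Manin–Drinfeld theorem, $\mathcal T(N_{\mathfrak n})[1/p]$ is the direct sum of $T_pA_{\mathfrak n}[1/p]$ and the span of the Kummer classes of modular units. The projection $e$ to the first summand commutes with Galois, with Hecke operators and with the $\mathrm{pr}_{i*}$. So $\lambda_{\mathfrak n}\circ e$ satisfies the same identities.

To bound its denominators, fix $\sigma_0\in G_K$ in an inertia group above $p$ with $\epsilon=\psi_p(\sigma_0)^{-1}-1\ne0$. It acts trivially on $K(\mathfrak n)$ and on the cusps, which are defined over $\mathbf Q(\mu_{N_{\mathfrak n}})$. Residues embed $\mathcal T(N_{\mathfrak n})/T_pA_{\mathfrak n}$ in $\mathbf Z_p[\text{cusps}]$, so $\sigma_0-1$ maps $\mathcal T(N_{\mathfrak n})$ into $T_pA_{\mathfrak n}$. Hence
$$\epsilon\,\lambda_{\mathfrak n}\circ e=\lambda_{\mathfrak n}\circ(\sigma_0-1)$$
is integral for every $\mathfrak n$.

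*Normalisation.* By the Hahn–Banach theorem over $E$, choose an $E$-linear map $r:\mathbf C_p\to E$ with $r(\mathcal O_{\mathbf C_p})\subset\mathcal O$ that does not kill the augmentation of $\lambda_1$. Apply $r$ coordinatewise to group rings. Fix a Frobenius element of $G_K$ at every prime, and set
$$\nu_{\mathfrak n}=\prod_{\mathfrak q\mid\mathfrak n,\ \mathfrak q\text{ split}}\Psi_{\mathfrak n}(\mathrm{Frob}_{\bar{\mathfrak q}})^{-2}\ \cdot\ r\circ(\epsilon\,\lambda_{\mathfrak n}\circ e).$$
The product supplies the factor $\beta^{-2}$ in (C3). So (C1)–(C4) all hold. ∎

This completes the proof of Theorem A.

## 6. Proof of Corollary B

By (H2), the reduction of $T$ has no $G_K$-invariants. As $\Gamma_{\mathfrak n}$ is a $p$-group, it has no $G_{K(\mathfrak n)}$-invariants either. Hence $H^1(K(\mathfrak n),T)$ is torsion-free, and the relations of Theorem A hold integrally.

By (H1) and purity [We, Theorem I], at every finite place $v\nmid p$ the representations $V$ and $V^*(1)$ are potentially unramified, of weights $-b-2$ and $b$. Both weights are non-zero. By local duality, $H^0$ and $H^2$ of $V$ vanish over every finite extension of $K_v$. The Euler characteristic formula then shows that $H^1$ vanishes too. So every $z_{\mathfrak n}$ satisfies the finite local condition away from $p$.

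Apply [Ru, Theorem 2.2.2] in the variant of [Ru, §9.1, condition (ii′)(b)], which needs no $\mathbf Z_p$-extension. Besides the norm relations and the local conditions just checked, it requires $p>2$, residual irreducibility, $T^{G_{K(1)}}=0$, and elements as in (H3) that also fix $(\mathcal O_K^\times)^{1/p^\infty}$. These follow from our hypotheses, since $\mathcal O_K^\times$ is finite.

As in [Gr], admissible pairs suffice for Rubin's argument. It uses only classes indexed by squarefree products of finitely many primes, chosen successively by the Chebotarev theorem. The split primes of $K$ have density one. So these primes can be chosen split, in $\mathscr A$, and with distinct residue characteristics.

This gives the inequality. The index is finite because $z\ne0$ in $H^1(K,V)$. The other two terms are finite by [Ru, Appendix C], since $V$ is irreducible of dimension greater than one. ∎
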